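\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Noetherian filtrations, relations and twisted scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenfeld proved that an algebra with a finite-dimensional Noetherian filtration is finitely presented. We give a direct proof, by one induction on the degree of a relation. We also reprove his theorem that some countable field carries a continuum of affine Noetherian algebras. It suffices to take the Resco--Small ring and vary the action of the scalars.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, algebras are associative and unital over a field $F$, and \emph{affine} means finitely generated. A \emph{finite-dimensional filtration} of an algebra $R$ is a chain $F\subseteq\mathcal{F}_0\subseteq\mathcal{F}_1\subseteq\cdots$ of finite-dimensional subspaces with union $R$ such that $\mathcal{F}_i\mathcal{F}_j\subseteq\mathcal{F}_{i+j}$. We call it a \emph{Noetherian filtration} if
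$$ \gr_{\mathcal{F}}(R)=\bigoplus_{m\geq 0}\mathcal{F}_m/\mathcal{F}_{m-1}\qquad(\mathcal{F}_{-1}=0) $$
is left or right Noetherian. McConnell and Robson \cite[8.3.10]{MR} asked whether all affine Noetherian algebras have such filtrations. Stephenson and Zhang \cite{SteZh} showed that exponential growth is an obstruction, and Stafford and Zhang \cite{StaZh} found counterexamples satisfying a polynomial identity. Greenfeld discovered another obstruction.

\begin{thm}[{\cite[Theorem~1.1]{Gre}}]\label{fp}
An algebra which admits a Noetherian filtration is finitely presented.
\end{thm}

Resco and Small \cite{RS} had constructed an affine Noetherian algebra with no finite presentation (it is recalled in Section~\ref{twists}), and had asked about its filtrations. The theorem settles their question.

\begin{cor}[{\cite[Corollary~1.2]{Gre}}]\label{rs}
No finite-dimensional filtration of the Resco--Small algebra is Noetherian.
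\end{cor}

The only earlier proof of Theorem~\ref{fp} that we know is the one in \cite{Gre}, which has four stages. Writing $S=\gr_{\mathcal{F}}(R)$, it deduces from a lemma of Stafford that the connected subalgebra $T=F+S_1+S_2+\cdots$ is Noetherian. It then presents $T$ by a weighted version of Lewin's theorem on graded Noetherian algebras \cite[Theorem~17]{Lew}. Next it presents $S$ through an auxiliary algebra which is a finite $T$-module. Finally it lifts finite presentation from $S$ to $R$ by extending an argument of Lorenz.

Our proof uses none of these results, and never presents $S$ or $T$. We give all generators of $R$ positive degree, even those in $\mathcal{F}_0$, and express each relation of large degree through relations of smaller degree. Only elements of positive degree have to be lifted along the way, so the case $\mathcal{F}_0\neq F$ needs no separate treatment. The only fact we use about Noetherian rings is that finite free modules over them are Noetherian.

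The other theorem of \cite{Gre} concerns a question of Irving and Small \cite{IS}, namely whether the affine Noetherian algebras over a countable field fall into countably many isomorphism classes. They need not, and we obtain this with a small addition.

\begin{thm}[{cf.\ \cite[Theorem~1.3]{Gre}}]\label{continuum}
For every prime $p$, some countable field $F$ of characteristic $p$ carries $2^{\aleph_0}$ pairwise non-isomorphic affine, left and right Noetherian $F$-algebras. They can be chosen to have the same underlying ring.
\end{thm}

In \cite{Gre} the derivation defining the Resco--Small algebra is deformed, and the possible isomorphisms between the deformations are analyzed. We keep the ring fixed, and only need to observe that it has countably many automorphisms while its base field has a continuum. The two theorems together give the following.

\begin{cor}[{\cite[Corollary~1.4]{Gre}}]\label{almost}
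Over the field of Theorem~\ref{continuum}, the algebras with a Noetherian filtration form countably many isomorphism classes, and the affine Noetherian algebras without one form $2^{\aleph_0}$ classes.
\end{cor}

\section{Filtered algebras}

We use two classical devices. One is the cancellation of leading terms, as in Hilbert's basis theorem; for generators, compare \cite[Lemma~2.3]{Gre}. The other is to sort the monomials of a relation by their last letter, which turns the relation into a vector in a finite free module. This is how relations enter the standard resolution of the trivial module over a connected graded algebra (see \cite{AD}), and it is the usual explanation of Lewin's theorem. Here we apply it directly to the relations of the filtered algebra.

\begin{proof}[Proof of Theorem~\ref{fp}]
Let $\mathcal{F}$ be a Noetherian filtration of $R$ and put $S=\gr_{\mathcal{F}}(R)$. By symmetry, assume that $S$ is left Noetherian.

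\smallskip\noindent\emph{Generators.}
The left ideal $\bigoplus_{m\geq1}S_m$ is generated by $S_1+\cdots+S_r$ for some $r\geq1$. Hence
$$ \mathcal{F}_m=\mathcal{F}_{m-1}+\sum_{d=1}^{r}\mathcal{F}_{m-d}\,\mathcal{F}_d\qquad\text{for } m>r. $$
For each $d=1,\dots,r$, choose a basis of the whole space $\mathcal{F}_d$ and introduce a variable of degree $d$ for each of its elements. This gives a graded free algebra $A=F\langle x_1,\dots,x_n\rangle$, with $1\leq d_i:=\deg x_i\leq r$, and an evaluation map $\pi\colon A\to R$. The spaces $A_{\leq m}=A_0+\cdots+A_m$ are finite-dimensional, and
\begin{equation}\label{onto}
\pi(A_{\leq m})=\mathcal{F}_m\qquad\text{for all } m\geq1,
\end{equation}
by construction for $m\leq r$ and by induction for $m>r$. In particular $\pi$ is onto. Put $I=\Ker\pi$, and let $\varphi\colon A\to S$ be the graded homomorphism given by $\varphi(u)=\pi(u)+\mathcal{F}_{m-1}$ for $u\in A_m$. Applying \eqref{onto} in degrees $m$ and $m-1$, respectively, we get:
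\begin{itemize}
\item[(a)] If $m\geq1$, then $\varphi(A_m)=S_m$.
\item[(b)] If $m\geq2$, $u\in A_m$ and $\varphi(u)=0$, then $u\in I+A_{\leq m-1}$.
\end{itemize}

\smallskip\noindent\emph{Relations.}
A nonzero $f\in I$ has some degree $m\geq1$, so its top homogeneous component is uniquely of the form $\sum_i f_ix_i$ with $f_i\in A_{m-d_i}$ (components of negative degree are zero). Set
$$ v(f)=\bigl(\varphi(f_1),\dots,\varphi(f_n)\bigr)\in S^n. $$
Since $S^n$ is a Noetherian left $S$-module, there are nonzero $g_1,\dots,g_s\in I$ such that every $v(f)$ lies in $\sum_j S\,v(g_j)$. Let $g_j$ have degree $e_j$ and top component $\sum_i g_{ji}x_i$, and put $N=\max(r+1,e_1,\dots,e_s)$. We claim that the finite-dimensional space $I\cap A_{\leq N}$ generates $I$ as a two-sided ideal. By induction on the degree, it is enough to show that each $f\in I$ of degree $m>N$ lies in the ideal generated by $I\cap A_{\leq m-1}$.

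Write $v(f)=\sum_j c_j\,v(g_j)$ with $c_j\in S$. Taking the component of degree $m-d_i$ in the $i$-th coordinate, for every $i$, we may assume that $c_j\in S_{m-e_j}$. Since $m-e_j\geq1$, by (a) we have $c_j=\varphi(b_j)$ for some $b_j\in A_{m-e_j}$. Thus $\varphi$ kills each of the elements
$$ u_i=f_i-\sum_j b_jg_{ji}\in A_{m-d_i}. $$
Since $m-d_i\geq2$, by (b) there is $h_i\in I$ with $h_i-u_i\in A_{\leq m-d_i-1}$. Now
$$ f'=f-\sum_j b_jg_j-\sum_i h_ix_i $$
belongs to $I\cap A_{\leq m}$, and its component of degree $m$ is
$$ \sum_i\Bigl(f_i-\sum_j b_jg_{ji}-u_i\Bigr)x_i=0. $$
So $f'$, the $g_j$ and the $h_i$ all lie in $I\cap A_{\leq m-1}$, and $f$ lies in the ideal they generate.
\end{proof}

\section{A continuum of algebra structures on one ring}\label{twists}

We first recall the example of Resco and Small \cite{RS}; see also \cite[Section~4]{Bell}. Let $k$ be a field of characteristic $p>0$, let $K=k(t_0,t_1,\dots)$ be a rational function field, and let $\delta$ be the $k$-derivation of $K$ with $\delta(t_i)=t_{i+1}$. Put
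$$ R=K[x;\delta],\qquad F=k(t_0^p,t_1^p,\dots), $$
so that $xa-ax=\delta(a)$ for $a\in K$. By the division algorithm, every left or right ideal of $R$ is principal, so $R$ is Noetherian on both sides. The field $F$ is central, because $\delta$ vanishes on it. As $K/F$ is algebraic we have $K=F[t_0,t_1,\dots]$, so the identities $t_{i+1}=xt_i-t_ix$ show that $x$ and $t_0$ generate $R$ as an $F$-algebra. The same identities show that
\begin{equation}\label{rigid}
\text{two $k$-algebra automorphisms of $R$ agreeing on $x$ and $t_0$ are equal.}
\end{equation}
Indeed, they agree on every $t_i$, hence on the field $K$, hence on $R$.

We now twist the scalars by automorphisms of $F$. Counting such conjugates is a familiar method in the study of fields of definition of varieties; see for instance \cite{GD}.

\begin{proof}[Proof of Theorem~\ref{continuum}]
Take $k=\mathbb{F}_p$. Then $F$ and $R$ are countable, and every ring automorphism of $R$ is $k$-linear. By \eqref{rigid}, $R$ has only countably many ring automorphisms. On the other hand $|\Aut(F)|=2^{\aleph_0}$, since the $t_i^p$ may be permuted arbitrarily.

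For $\sigma\in\Aut(F)$, let $R_\sigma$ be the ring $R$ with the structure map $F\xrightarrow{\sigma}F\subseteq R$. This $F$-algebra is Noetherian and is still generated by $x$ and $t_0$. An $F$-algebra isomorphism $R_\sigma\to R_\tau$ is a ring automorphism $\alpha$ of $R$ with $\tau=\alpha\circ\sigma$. So for each $\sigma$ there are only countably many $\tau$ with $R_\tau\cong R_\sigma$, and the algebras $R_\sigma$ form $2^{\aleph_0}$ isomorphism classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rs}]
Let $k$ again be any field of characteristic $p$. By Theorem~\ref{fp}, we need only that $R$ is not finitely presented over $F$. This is due to Resco and Small, and it also follows from \eqref{rigid}.

Finite presentability does not depend on the finite generating set, so suppose that $R$ is defined by finitely many relations in $x$ and $t_0$. Their coefficients lie in $k(t_0^p,\dots,t_l^p)$ for some $l$. Let $\sigma$ be the $k$-automorphism of $F$ which exchanges $t_{l+1}^p$ and $t_{l+2}^p$ and fixes the other $t_i^p$. Acting on coefficients in the free algebra, $\sigma$ fixes each defining relation. It therefore induces a $k$-algebra automorphism of $R$ which fixes $x$ and $t_0$ but moves $t_{l+1}^p$. This contradicts \eqref{rigid}.
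\end{proof}

\begin{proof}[Proof of Corollary~\ref{almost}]
A countable field admits only countably many finite presentations, so Theorem~\ref{fp} gives the first assertion. Removing these classes from those of Theorem~\ref{continuum} leaves $2^{\aleph_0}$. There can be no more, since an affine free algebra over $F$ is countable and so has at most $2^{\aleph_0}$ ideals.
\end{proof}

\end{document}
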